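# Limits of the geometric structures associated to Anosov surface groups

Claude

*Autonomous unpublished manuscript*

Let $S$ be a closed oriented surface of genus at least 2, with fundamental group $\Gamma$. Let $G$ be a connected semisimple Lie group with trivial center, no factor of which is compact or isomorphic to $\mathrm{PSL}_2(\mathbb R)$. The *Anosov representations* $\rho:\Gamma\to G$, introduced by F. Labourie [Lab], generalize quasi-Fuchsian groups, and they also have domains of discontinuity. These were discovered by O. Guichard and A. Wienhard [GuW] and constructed systematically by M. Kapovich, B. Leeb and J. Porti [KLP1]. A *balanced ideal* $I$ of the Weyl group (see §1) determines a set $\theta$ of simple roots and one or more flag manifolds $X=G/Q$. Every $\theta$–Anosov representation $\rho$ acts freely, properly and cocompactly on an explicit open set $\Omega^X_\rho\subset X$. For instance, $X$ can be $\mathbb{RP}^{2m-1}$, and $\Omega^X_\rho$ is then the complement of a circle's worth of disjoint projective subspaces of dimension $m-1$.

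The quotient of this domain is a closed manifold locally modelled on $X$, and we study how far its geometric structure can be deformed. Fix $I$, $X$ and a $\theta$–Anosov representation $\rho_0$, and set $\widehat M=\Omega^X_{\rho_0}$ and $M=\widehat M/\Gamma$. The manifold $M$ may be disconnected. A *structure* on $M$ is a pair $(f,\rho)$, where $\rho:\Gamma\to G$ is a representation and $f:\widehat M\to X$ is a $\rho$–equivariant local diffeomorphism. Structures are topologized by convergence of $\rho$ and by $C^\infty$ convergence of $f$ on compact sets. The structure is *Anosov* if $\rho$ is $\theta$–Anosov and $f$ is a diffeomorphism onto $\Omega^X_\rho$.

Anosov structures form an open set [GuW][AMTW]. The converse problem is to decide whether this set is closed, namely whether the geometry of $M$ detects the boundary of the Anosov locus. Closedness is automatic for the Hitchin and maximal representations, which fill entire components of $\mathrm{Hom}(\Gamma,G)$. For other families, such as those studied in [Bar][DuS][AMTW], a path of Anosov representations can end at a representation which is not Anosov. The classical precedent suggests that the structures could survive this. Indeed, a complex projective structure on $S$ can be deformed until its holonomy is any non-elementary representation lifting to $\mathrm{SL}_2(\mathbb C)$ [GKM].

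We show that the opposite happens. Call $\rho$ *reductive* if the Zariski closure of its image is reductive.

**Theorem 1.** *Let $(f_n,\rho_n)$ be a sequence of Anosov structures on $M$, converging to a structure $(f,\rho)$. Assume that $\rho$ is reductive, or that $\rho(\Gamma)$ contains at least one $\theta$–proximal element. Then the structure $(f,\rho)$ is Anosov.*

Reductive representations are the ones which make up the character variety, so it is natural to consider the space $\mathcal D(M)$ of structures with reductive holonomy.

**Theorem 2.** *The Anosov structures in $\mathcal D(M)$ form a union of connected components of $\mathcal D(M)$. If $\rho_0$ is reductive, the holonomies of the structures in the path component of $(\mathrm{id},\rho_0)$ are exactly the representations that can be joined to $\rho_0$ through reductive $\theta$–Anosov representations.*

These results hold for real as well as complex groups, and for every balanced ideal, with no condition on the size of the limit set. Theorem 1 leaves aside one kind of limit, whose holonomy is non-reductive and also has no $\theta$–proximal element. We do not know whether such limits exist.

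To our knowledge, closedness across the boundary of the Anosov locus was previously understood only in special geometries. For $G=\mathrm{PSL}_2(\mathbb C)$, the manifold $M$ consists of two copies of $S$, and Theorem 2 says that quasi-Fuchsian space is a component of the space of pairs of projective structures with the same holonomy; see [Bab]. The other close antecedent is a theorem of N. Tholozan [Tho]: on a closed manifold modelled on a rank 1 Lie group, a limit of complete structures is complete.

Here is the plan of the proof. Each Anosov structure provides an equivariant map $\pi_n$ from the full flag manifold to the closed hyperbolic disk (§2). These maps converge over the open disk, and the difficulty is to control them near the circle at infinity. Our main tool is that a geodesic separates the disk, so that a connected set whose image lies on both sides must meet its preimage. In §3, we apply this to Schubert cells and produce one proximal element. In §4, we apply it to the axes of the conjugates of this element, and deduce that the $\pi_n$ are equicontinuous. In §5, equicontinuity is converted into uniform Anosov estimates. The principle that cocompactness can force such estimates appears in the work of F. Kassel and N. Tholozan [KaT] on reductive homogeneous spaces.

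## §1. Thickenings and Anosov representations

Choose an Iwasawa decomposition $G=KAN$, with minimal parabolic subgroup $P\supset AN$, closed Weyl chamber $\mathfrak a^+\subset\mathfrak a$, and simple restricted roots $\Delta$. The Weyl group $W$ has simple reflections $s_\alpha$, longest element $w_0$, and Bruhat order $\leqslant$. Let $\mu,\lambda:G\to\mathfrak a^+$ be the Cartan and Jordan projections. Multiplying $g$ by $h$, on either side, changes $\mu(g)$ by at most $\|\mu(h)\|$.

For $\Theta\subset\Delta$, let $\mathfrak a_\Theta$ be the common kernel of the roots of $\Delta-\Theta$, and let $L_\Theta$ be its centralizer in $G$. Let $P_\Theta=L_\Theta N_\Theta\supset P$ be the corresponding parabolic subgroup, and let $W_\Theta$ be generated by the $s_\beta$ with $\beta\notin\Theta$. Set $\mathcal F=G/P$ and $\mathcal F_\Theta=G/P_\Theta$. The fibers of $\mathcal F\to\mathcal F_\Theta$ are connected. We give $\mathcal F$ a $K$–invariant Riemannian metric.

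An element $g$ is *$\Theta$–proximal* if $\beta(\lambda(g))>0$ for every $\beta\in\Theta$. This condition is open. Such an element has an attracting fixed point in $\mathcal F_\Theta$, which depends continuously on $g$ and has an open dense basin.

The *relative position* of $x,p\in\mathcal F$ is the element $w=\mathrm{pos}(x,p)\in W$ such that $(x,p)\in G\cdot(P,wP)$. The Schubert cell $C_w(x)=\{p:\mathrm{pos}(x,p)=w\}$ is homeomorphic to a Euclidean space, and its closure is the union of the $C_v(x)$ with $v\leqslant w$. We will use the following standard fact:
$$
\text{if }\mathrm{pos}(x,y)=w_0,\text{ then }C_w(x)\cap C_v(y)\text{ is empty unless }w_0v\leqslant w,\text{ and is one point if }w_0v=w. \tag{1}
$$

A subset $I\subset W$ is an *ideal* if $v\leqslant w\in I$ implies $v\in I$. It is *balanced* if $W$ is the disjoint union of $I$ and $w_0I$. For our fixed balanced ideal, set
$$\theta=\{\alpha\in\Delta: s_\alpha I\neq I\},\qquad \mathrm{Th}(x)=\bigcup_{w\in I}C_w(x).$$
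The set $\theta$ is invariant under the opposition involution. The *thickening* $\mathrm{Th}(x)$ is compact and depends only on the image of $x$ in $\mathcal F_\theta$, so we use the same notation for points of $\mathcal F_\theta$. Since $K$ is transitive on $\mathcal F$, it varies continuously with $x$ for the Hausdorff distance. Two flags $x,y$, or their images in $\mathcal F_\theta$, are *transverse* if $\mathrm{pos}(x,y)\in W_\theta w_0=w_0W_\theta$. In this case, we can move $y$ in its fiber over $\mathcal F_\theta$ so that $\mathrm{pos}(x,y)=w_0$.

**Lemma 3.** (i) *The sets $\mathrm{Th}(x)$ and $\mathrm{Th}(y)$ are disjoint if and only if $x$ and $y$ are transverse.*

(ii) *If $w\notin I$, the cell $C_w(x)$ has dimension at least 2.*

*Proof.* If $x,y$ are transverse, we may assume that $\mathrm{pos}(x,y)=w_0$. By (1), a common point of the thickenings gives $v,w\in I$ with $w_0v\leqslant w$. Then $w_0v\in I$, which is impossible.

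If they are not transverse, then $\mathrm{pos}(x,y)\leqslant s_\alpha w_0$ for some $\alpha\in\theta$. Having intersecting thickenings is a closed condition, so it suffices to consider $(x,y)=(P,s_\alpha w_0P)$. Choose $w\in I$ with $s_\alpha w\notin I$. Then $\mathrm{pos}(y,wP)=w_0s_\alpha w\in I$, and $wP$ lies in both thickenings. This proves (i).

The identity is in $I$, and a cell of dimension 1 corresponds to some $s_\alpha$. Since $G$ has no factor $\mathrm{PSL}_2(\mathbb R)$, this root $\alpha$ has a neighbor $\alpha'$ in the Dynkin diagram. The element $w_0s_\alpha$ keeps only one indivisible positive root positive, whereas the elements of $W_{\{\alpha\}}$ keep both $\alpha$ and $\alpha+\alpha'$ positive. Therefore $s_\alpha\leqslant w_0s_\alpha$. One of these two elements is in $I$, so $s_\alpha\in I$. ∎

Say that a sequence $g_j\in G$ *contracts from $\eta^-$ to $\eta^+$* if $g_j\eta\to\eta^+$, locally uniformly on the set of $\eta\in\mathcal F_\theta$ transverse to $\eta^-$. The next lemma and its proof come from [KLP1].

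**Lemma 4.** *Suppose that $g_j$ contracts from $\eta^-$ to $\eta^+$, and that $d_j\to d\in\mathcal F-\mathrm{Th}(\eta^-)$. Then every limit point of $g_jd_j$ belongs to $\mathrm{Th}(\eta^+)$.*

*Proof.* Lift $\eta^-$ to $x\in\mathcal F$ and write $(x,d)=g(P,uP)$, with $u\notin I$. The flag $y=gw_0P$ is transverse to $x$, and $\mathrm{pos}(y,d)=w_0u\in I$. Write $d_j=k_jd$ with $k_j\to1$ in $K$. Then $g_jd_j\in\mathrm{Th}(g_jk_jy)$, and the image of $g_jk_jy$ in $\mathcal F_\theta$ tends to $\eta^+$. ∎

Fix a hyperbolic metric on $S$, so that $\Gamma$ acts on the Poincaré disk $\mathbb D$, with center $o$. A non-trivial element $\gamma$ has attracting and repelling points $\gamma^+,\gamma^-\in\partial\mathbb D$. By [KLP2][BPS], a representation $\rho$ is *$\theta$–Anosov* if and only if there are $a,a'>0$ such that
$$\alpha(\mu(\rho(\gamma)))\geqslant a\,d(o,\gamma o)-a'\qquad\text{for all }\gamma\in\Gamma,\ \alpha\in\theta. \tag{2}$$
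We need the following properties of such a representation; see [GuW][GGKW][KLP1].

- There is a continuous equivariant map $\xi:\partial\mathbb D\to\mathcal F_\theta$ sending distinct points to transverse flags. It depends continuously on $\rho$, for the uniform topology.
- If $\gamma_jo\to z$ and $\gamma_j^{-1}o\to z'$, with $z,z'\in\partial\mathbb D$, then $\rho(\gamma_j)$ contracts from $\xi(z')$ to $\xi(z)$.
- For $\gamma\ne1$, the element $\rho(\gamma)$ is $\theta$–proximal, with attracting fixed point $\xi(\gamma^+)$.
- The action on $\Omega_\rho=\mathcal F-\bigcup_{z\in\partial\mathbb D}\mathrm{Th}(\xi(z))$ is proper and cocompact.

The flag manifolds $X=G/Q$ of the introduction are those for which $Q\supset P$ and $I$ is invariant under right multiplication by the Weyl group of $Q$. Thickenings are then unions of fibers of the projection $q:\mathcal F\to X$, and $\Omega^X_\rho=q(\Omega_\rho)$.

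## §2. Maps to the disk

Until the end of §5, $(f_n,\rho_n)$ is a sequence of Anosov structures converging to a structure $(f,\rho)$. Let $\xi_n$ be the boundary map of $\rho_n$, and set
$$\Omega_n=\Omega_{\rho_n},\qquad \Omega=q^{-1}\bigl(f(\widehat M)\bigr).$$
Since $M$ is compact, there is a compact set $D\subset\Omega$ with $\rho(\Gamma)D=\Omega$.

Because $\mathbb D$ is contractible, there is a continuous equivariant map $h:\widehat M\to\mathbb D$. It is proper, since both actions are proper and cocompact. Define a $\rho_n$–equivariant map by
$$\pi_n=h\circ f_n^{-1}\circ q:\Omega_n\to\mathbb D.$$

**Lemma 5.** *The map $f$ is injective. In addition:*

(a) *Every compact subset of $\Omega$ is contained in $\Omega_n$ for $n$ large, and $\pi_n$ converges uniformly to $h\circ f^{-1}\circ q$ on it.*

(b) *If $n_j\to\infty$, if $p_j\in\Omega_{n_j}$ tends to $p$, and if $\pi_{n_j}(p_j)$ stays in a compact subset of $\mathbb D$, then $p\in\Omega$.*

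(c) *If $n_j\to\infty$ and $\xi_{n_j}(z_j)\to\eta$, then $\mathrm{Th}(\eta)$ is disjoint from $\Omega$.*

*Proof.* Let $U$ be a neighborhood of $u\in\widehat M$. By $C^1$ convergence, $f_n(U)$ contains a fixed neighborhood of $f(u)$ for $n$ large. As the $f_n$ are injective, it follows that $f$ is injective and that $f_n^{-1}\to f^{-1}$ locally uniformly on $f(\widehat M)$. This gives (a).

In (b), the properness of $h$ shows that $q(p_j)=f_{n_j}(u_j)$ with $u_j$ in a compact set. Hence $q(p)\in f(\widehat M)$. Finally, (c) follows from (a) and the continuity of thickenings. ∎

Extend $\pi_n$ to $\mathcal F$ by sending $\mathrm{Th}(\xi_n(z))$ to $z$, for every $z\in\partial\mathbb D$. This is well defined by Lemma 3.

**Lemma 6.** *Each map $\pi_n:\mathcal F\to\overline{\mathbb D}$ is continuous.*

*Proof.* We check that its graph is closed. Let $p_j\to p$ and $\pi_n(p_j)\to z$. If $z\in\mathbb D$, then $\pi_n(p)=z$ because $\pi_n:\Omega_n\to\mathbb D$ is proper and continuous. If infinitely many $p_j$ are outside $\Omega_n$, the same conclusion follows from the continuity of $\xi_n$.

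Otherwise, write $p_j=\rho_n(\gamma_j)d_j$ with $d_j$ in a compact subset of $\Omega_n$. Then $\gamma_jo\to z$. After passing to a subsequence, $d_j\to d\in\Omega_n$ and $\gamma_j^{-1}o\to z'$. Lemma 4 gives $p\in\mathrm{Th}(\xi_n(z))$. ∎

## §3. Proof that $\rho(\Gamma)$ contains a $\theta$–proximal element

**Proposition 7.** *If $\rho$ is reductive, then $\rho(c)$ is $\theta$–proximal for some $c\in\Gamma$.*

*Proof.* Call a subset $\Theta\subset\Delta$ *divergent* if there is a sequence $\gamma_j\in\Gamma$ such that $\beta(\mu(\rho(\gamma_j)))\to\infty$ for every $\beta\in\Theta$. Choose a maximal divergent subset $\Theta$.

We use the reductivity of $\rho$ only through the following theorem of Y. Benoist, based on [AMS]; see [Ben] and [GGKW, Theorem 4.12]. There are a finite set $E\subset\Gamma$ and a constant $C$ such that, for every $\gamma\in\Gamma$, some $e\in E$ satisfies
$$\|\lambda(\rho(\gamma e))-\mu(\rho(\gamma))\|\leqslant C.$$
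Consequently, there is an element $c\neq1$ such that $\rho(c)$ is $\Theta$–proximal. We will show that $\theta\subset\Theta$.

Let $\Phi\subset\mathcal F$ be the fiber over the attracting fixed point of $\rho(c)$ in $\mathcal F_\Theta$. The next lemma is in the spirit of the maximal contraction arguments of [AMS].

**Lemma 8.** *The restrictions to $\Phi$ of the maps $\rho(\gamma)$, $\gamma\in\Gamma$, form an equicontinuous family.*

*Proof.* Write $\rho(c)^j=k_je^{\mu_j}l_j$ with $k_j,l_j\in K$ and $\mu_j\in\mathfrak a^+$. Then $\beta(\mu_j)\to\infty$ for $\beta\in\Theta$. By maximality, $\beta(\mu_j)$ is bounded for the other simple roots. Thus $\mu_j$ is at bounded distance from some $H_j\in\mathfrak a_\Theta$.

Pass to a subsequence along which $k_j\to k$ and $l_j$ converges. Then $\rho(c)^j$ converges to the constant $kP_\Theta$ on an open dense subset of $\mathcal F_\Theta$. This point is therefore the attracting fixed point, and $\Phi=kP_\Theta/P$.

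Every $g\in G$ decomposes uniquely and continuously as $g=\kappa(g)m(g)n(g)$, with $\kappa(g)\in K$, $m(g)\in A(N\cap L_\Theta)$ and $n(g)\in N_\Theta$. Let $\nu(g)\in\mathfrak a$ be the Cartan projection of $m(g)$ in $L_\Theta$. This means that
$$m(g)\in (K\cap L_\Theta)\,e^{\nu(g)}\,(K\cap L_\Theta),\qquad \beta(\nu(g))\geqslant0\ \text{ for }\beta\in\Delta-\Theta .$$

Fix $\gamma$ and set $g_j=\rho(\gamma)k_j$. Then
$$\rho(\gamma c^j)=\kappa(g_j)\cdot m(g_j)e^{H_j}\cdot\bigl(e^{-H_j}n(g_j)e^{H_j}\bigr)\cdot e^{\mu_j-H_j}l_j .$$
The factor in parentheses tends to 1. Since $e^{H_j}$ commutes with $L_\Theta$, and since $\nu(g_j)+H_j\in\mathfrak a^+$ for $j$ large, we then have $\mu(m(g_j)e^{H_j})=\nu(g_j)+H_j$. Hence
$$\limsup_{j\to\infty}\bigl\|\mu(\rho(\gamma c^j))-H_j-\nu(\rho(\gamma)k)\bigr\|\leqslant C',$$
where $C'$ is independent of $\gamma$.

Suppose that $\beta(\nu(\rho(\gamma)k))$ is unbounded as a function of $\gamma$, for some simple root $\beta\notin\Theta$. Taking $j$ large in terms of $\gamma$, we find that $\Theta\cup\{\beta\}$ is divergent, contrary to maximality.

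Therefore $m(\rho(\gamma)k)$ stays in a compact set modulo $\exp\mathfrak a_\Theta$. Both $\exp\mathfrak a_\Theta$ and $N_\Theta$ act trivially on $P_\Theta/P$. So each $\rho(\gamma)$ agrees on $\Phi$ with an element of a fixed compact subset of $G$. ∎

For $n$ large, $\rho_n(c)$ is $(\Theta\cup\theta)$–proximal. Let $\Phi_n\subset\mathcal F$ be the fiber over its attracting fixed point in $\mathcal F_{\Theta\cup\theta}$. This set is invariant under $\rho_n(c)$ and projects to $\xi_n(c^+)$ in $\mathcal F_\theta$. Every limit point of a sequence $x_n\in\Phi_n$ belongs to $\Phi$.

We claim that
$$\mathrm{Th}(y)\cap\Omega=\varnothing\qquad\text{for every }y\in\Phi. \tag{3}$$
Choose $\varepsilon>0$ such that $\Omega$ contains the $\varepsilon$–neighborhood of $D$. By Lemma 8, there is a $\delta>0$ with the following property: if $y,y'\in\Phi$ are $\delta$–close, then $\mathrm{Th}(\rho(\gamma)y)$ and $\mathrm{Th}(\rho(\gamma)y')$ are at Hausdorff distance less than $\varepsilon$ for every $\gamma$.

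If $\mathrm{Th}(y)$ meets $\Omega$, then some $\mathrm{Th}(\rho(\gamma)y)$ meets $D$. Thus $\mathrm{Th}(\rho(\gamma)y')$ meets $\Omega$, and so does $\mathrm{Th}(y')$. As $\Phi$ is connected, either all the $\mathrm{Th}(y)$ with $y\in\Phi$ meet $\Omega$ or none does. Lemma 5(c), applied to a limit of points of $\Phi_n$, excludes the first alternative. This proves (3).

We now show that slightly larger Schubert cells do meet $\Omega$.

**Lemma 9.** *For every minimal element $w$ of $W-I$, there are $x\in\Phi$ and $p\in\Omega$ with $\mathrm{pos}(x,p)=w$.*

*Proof.* Pick $x_n\in\Phi_n$. The cell $C_w(x_n)$ is disjoint from $\mathrm{Th}(x_n)=\pi_n^{-1}(c^+)$.

For $z\in\partial\mathbb D-\{c^+\}$, lift $\xi_n(z)$ to a flag $y$ with $\mathrm{pos}(x_n,y)=w_0$. If $v\in I$ and $w_0v\leqslant w$, then $w_0v=w$ by minimality. Since $w_0w\in I$, it follows from (1) that $C_w(x_n)$ meets $\pi_n^{-1}(z)=\mathrm{Th}(y)$ in exactly one point.

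Remove from $C_w(x_n)$ the point lying over $c^-$. What remains is connected, by Lemma 3(ii). Its image under $\pi_n$ avoids $c^+$ and $c^-$ and contains all other points of $\partial\mathbb D$. This image must therefore meet the axis of $c$ inside $\mathbb D$, say at $\pi_n(p_n)$ with $p_n\in C_w(x_n)$.

Applying a power of $\rho_n(c)$ to both $x_n$ and $p_n$, we can arrange that $\pi_n(p_n)$ lies in a fixed compact segment of the axis. Let $(x,p)$ be a limit point of $(x_n,p_n)$. Then $x\in\Phi$ and $\mathrm{pos}(x,p)\leqslant w$, and $p\in\Omega$ by Lemma 5(b). By (3), $\mathrm{pos}(x,p)\notin I$, so this position is equal to $w$. ∎

Let $\beta\in\Delta-\Theta$, and take $w,x,p$ as in Lemma 9. Write $(x,p)=g(P,wP)$. The flag $y=gs_\beta P$ belongs to $\Phi$, and $\mathrm{pos}(y,p)=s_\beta w$. By (3), we conclude that $s_\beta w\notin I$ for every minimal element $w$ of $W-I$.

Suppose that $\beta\in\theta$. Then there is a $u\in I$ with $s_\beta u\notin I$, and necessarily $u<s_\beta u$. Choose $w\leqslant s_\beta u$ which is minimal in $W-I$. By the subword property of the Bruhat order, either $w\leqslant u$ or $s_\beta w\leqslant u$. So $w\in I$ or $s_\beta w\in I$, a contradiction.

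Hence $\theta\subset\Theta$, and $\rho(c)$ is $\theta$–proximal. ∎

## §4. Proof that the maps $\pi_n$ are equicontinuous

We give $\overline{\mathbb D}$ its Euclidean metric.

**Proposition 10.** *If $\rho(c)$ is $\theta$–proximal for some $c\in\Gamma$, then the maps $\pi_n:\mathcal F\to\overline{\mathbb D}$ form an equicontinuous family.*

*Proof.* Suppose not. Then there are $\varepsilon\in\,]0,1[$, indices $n_j$, and arcs $A_j\subset\mathcal F$ shrinking to a point $p$, such that $\pi_{n_j}(A_j)$ has diameter at least $\varepsilon$. Shortening the arcs, we can assume that this diameter is exactly $\varepsilon$. By Lemma 6 we have $n_j\to\infty$, and by Lemma 5(a) we have $p\notin\Omega$.

Pass to a subsequence such that $\pi_{n_j}(A_j)$ has a Hausdorff limit $J$. By Lemma 5(b), $J$ is contained in $\partial\mathbb D$. It is connected and has diameter $\varepsilon$, so it is an arc.

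Let $b$ be a conjugate of $c$ whose two fixed points are in the interior of $J$. Both $\rho(b)$ and $\rho(b)^{-1}$ are $\theta$–proximal. Their attracting fixed points $\eta^+,\eta^-\in\mathcal F_\theta$ are transverse, and $\xi_n(b^\pm)\to\eta^\pm$. We will prove that $p\in\mathrm{Th}(\eta^+)$. Replacing $b$ by $b^{-1}$ will then give $p\in\mathrm{Th}(\eta^-)$, contradicting Lemma 3(i).

The diameter of $\overline{\mathbb D}$ ending at $b^+$ meets $J$ only at $b^+$, and $J$ has points on both of its sides. For $j$ large, there is therefore a point $p_j\in A_j$ such that $\pi_{n_j}(p_j)$ lies on this diameter. Moreover $\pi_{n_j}(p_j)\to b^+$ and $p_j\to p$.

If $\pi_{n_j}(p_j)=b^+$ for infinitely many $j$, then $p_j\in\mathrm{Th}(\xi_{n_j}(b^+))$ for these $j$, and $p\in\mathrm{Th}(\eta^+)$.

Otherwise, recall that the diameter is asymptotic to the axis of $b$. We can thus write
$$p_j=\rho_{n_j}(b)^{k_j}d_j,$$
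where $k_j\to+\infty$ and $\pi_{n_j}(d_j)$ stays in a compact subset of $\mathbb D$. After passing to a subsequence, $d_j\to d$. By Lemma 5(b) and (c), the point $d$ is in $\Omega$ and not in $\mathrm{Th}(\eta^-)$.

The sequence $\rho_{n_j}(b)^{k_j}$ contracts from $\eta^-$ to $\eta^+$. Indeed, $\eta^+$ has arbitrarily small open neighborhoods $V$ with $\rho(b)\overline V\subset V$. Any compact set of flags transverse to $\eta^-$ is sent into $V$ by some fixed power of $\rho(b)$. Both inclusions persist for $\rho_n(b)$ when $n$ is large. Lemma 4 now gives $p\in\mathrm{Th}(\eta^+)$, as required. ∎

## §5. Proof of Theorems 1 and 2

**Proposition 11.** *If the maps $\pi_n$ are equicontinuous, then the representations $\rho_n$ satisfy (2) with constants independent of $n$.*

*Proof.* A unit tangent vector $v$ of $\mathbb D$ determines a geodesic, with endpoints $z^+(v)$ and $z^-(v)$. Let $r_v:\overline{\mathbb D}\to[-\infty,+\infty]$ be the orthogonal projection to this geodesic, parametrized by signed distance from the base point of $v$. Thus $r_v(z^\pm(v))=\pm\infty$. For $y\in\mathcal F$, set
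$$B_{n,v}(y)=\min_{p\in\mathrm{Th}(y)}r_v(\pi_n(p)).$$
Then $B_{n,\gamma v}(\rho_n(\gamma)y)=B_{n,v}(y)$.

Let $\mathcal V$ be the compact set of unit vectors based within distance $1+\operatorname{diam}S$ of $o$. The maps $B_{n,v}$ with $v\in\mathcal V$ are equicontinuous, as maps to the compact interval $[-\infty,+\infty]$.

The pairs $\bigl(\xi_n(z^+(v)),\xi_n(z^-(v))\bigr)$, for all $n$ and all $v\in\mathcal V$, stay in a compact set of transverse pairs. Indeed, by equicontinuity their two thickenings are a definite distance apart, and Lemma 3(i) applies to any limit. The group $G$ acts transitively on transverse pairs, with stabilizer $L=L_\theta$. Hence each of these pairs is the image of $(gP,gw_0P)$ for some $g$ in a fixed compact set $\mathcal C\subset G$. We take $\mathcal C$ invariant under right multiplication by $K\cap L$.

Now fix $n$ and $\gamma\neq1$. Let $v$ be the unit vector at $o$ pointing towards $\gamma o$, and let $v_i$ be its image under the geodesic flow at time $i$. Set $\ell=\lceil d(o,\gamma o)\rceil$. Choose $\gamma_0=1,\gamma_1,\dots,\gamma_\ell=\gamma$ such that $v_i'=\gamma_i^{-1}v_i\in\mathcal V$, and choose $g_i\in\mathcal C$ associated to $v_i'$ as above. By equivariance,
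$$m_i=g_i^{-1}\rho_n(\gamma_i)^{-1}g_0\in L.$$

We normalize these elements by multiplying the $g_i$ on the right by elements of $K\cap L$. First, by the Cartan decomposition of $L$, we can modify $g_0$ and $g_\ell$ so that $m_\ell=e^{-\nu}$, where $\nu\in\mathfrak a$ and $\beta(\nu)\geqslant0$ for every $\beta\in\Delta-\theta$. Then
$$\rho_n(\gamma)=g_0\,e^{\nu}\,g_\ell^{-1}. \tag{4}$$
Next, by the Iwasawa decomposition of $L$, we can modify the other $g_i$ so that every $m_i$ belongs to $A(N\cap L)$.

Let $\alpha\in\theta$. Fix a non-zero vector $Y$ in the root space of $-\alpha$, and set $y(t)=\exp(tY)P$. This curve extends continuously to $[0,\infty]$, with $y(0)=P$ and $y(\infty)=s_\alpha P$. The group $N\cap L$ commutes with $\exp(tY)$, because $\beta-\alpha$ is neither zero nor a root when $\beta$ is a positive root of $L$. Therefore
$$m_i\,y(t)=y(\lambda_it)$$
for some $\lambda_i>0$, with $\lambda_0=1$ and $\lambda_\ell=e^{\alpha(\nu)}$.

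Define $\varphi_i(t)=B_{n,v_i'}(g_iy(t))$. Since $r_{v_i}=r_v-i$, equivariance gives
$$\varphi_i(\lambda_it)=\varphi_0(t)-i. \tag{5}$$
The map $\pi_n$ sends $\mathrm{Th}(g_iP)$ to $z^+(v_i')$, so $\varphi_i(0)=+\infty$. The flags $s_\alpha P$ and $w_0P$ are not transverse, so $\mathrm{Th}(g_is_\alpha P)$ meets $\pi_n^{-1}(z^-(v_i'))$ by Lemma 3(i). Hence $\varphi_i(\infty)=-\infty$.

The functions $\varphi_i$ belong to an equicontinuous family which is independent of $n$, $\gamma$ and $i$. There is consequently a uniform $\delta\in\,]0,1[$ with two properties:

- every zero of $\varphi_i$ lies in $[\delta,1/\delta]$;
- if $\varphi_i(t)=0$ and $\varphi_i(t')=1$, then $|t-t'|\geqslant\delta$.

Let $t_i$ be the smallest $t$ such that $\varphi_0(t)=i$. Since $\varphi_0(0)=+\infty$, we have $t_{i+1}<t_i$. By (5),
$$\delta\leqslant\lambda_it_i\leqslant1/\delta,\qquad \lambda_i(t_i-t_{i+1})\geqslant\delta .$$
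It follows that $t_{i+1}\leqslant(1-\delta^2)t_i$, and therefore
$$e^{\alpha(\nu)}=\lambda_\ell\geqslant\delta/t_\ell\geqslant\delta^2(1-\delta^2)^{-\ell}. \tag{6}$$

This holds for every $\alpha\in\theta$. So $\nu\in\mathfrak a^+$ as soon as $\ell$ exceeds a uniform constant. By (4), $\mu(\rho_n(\gamma))$ is then at uniformly bounded distance from $\nu$, and (6) gives (2). ∎

*Proof of Theorem 1.* By hypothesis or by Proposition 7, $\rho(\Gamma)$ contains a $\theta$–proximal element. By Propositions 10 and 11, the $\rho_n$ satisfy (2) with uniform constants. Passing to the limit, $\rho$ is $\theta$–Anosov, and its boundary map $\xi$ is the uniform limit of the $\xi_n$. Since $f$ is injective by Lemma 5, it remains to prove that $\Omega=\Omega_\rho$.

Lemma 5(c) gives $\Omega\subset\Omega_\rho$. Conversely, let $p\notin\Omega$. If $p\notin\Omega_n$ for infinitely many $n$, then $p\notin\Omega_\rho$ because $\xi_n\to\xi$.

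Otherwise, write $p=\rho_n(\gamma_n)d_n$, with $\pi_n(d_n)$ in a compact subset of $\mathbb D$. By Lemma 5(b), $d(o,\gamma_no)\to\infty$, and a subsequence of the $d_n$ converges to some $d\in\Omega\subset\Omega_\rho$. In the decomposition (4) of $\rho_n(\gamma_n)$, the flags $g_0P$ and $g_\ell w_0P$ project to the image of $\xi_n$. By (6), a further subsequence of $\rho_n(\gamma_n)$ thus contracts from some $\xi(z')$ to some $\xi(z)$. Lemma 4 gives $p\in\mathrm{Th}(\xi(z))$, so $p\notin\Omega_\rho$. ∎

*Proof of Theorem 2.* Theorem 1 shows that the Anosov structures form a closed subset of $\mathcal D(M)$.

Openness is the known half of the statement. It rests on the following stability property, established in the proof of [GuW, Theorem 9.12]; see also [DuS] and, for general balanced ideals, [AMTW]. Every $\theta$–Anosov representation $\sigma$ has a neighborhood consisting of $\theta$–Anosov representations $\sigma'$, on which there are equivariant diffeomorphisms $\Omega^X_{\sigma}\to\Omega^X_{\sigma'}$ that depend continuously on $\sigma'$ and reduce to the identity at $\sigma$.

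By the Ehresmann–Thurston principle [Gol], two structures which are sufficiently close to a given one and have the same holonomy differ by an equivariant diffeomorphism of $\widehat M$. So every structure near an Anosov structure is Anosov, and the first assertion follows.

In particular, a path in $\mathcal D(M)$ starting at $(\mathrm{id},\rho_0)$ has Anosov holonomy throughout. Conversely, take a path of reductive $\theta$–Anosov representations starting at $\rho_0$. Subdividing it and composing the above diffeomorphisms lifts it to a path in $\mathcal D(M)$. ∎

## §6. One component of the domain is not always enough

Theorem 1 assumes convergence of the structures on all of $M$. A classical example shows that this cannot be weakened in general.

Let $G=\mathrm{PSL}_2(\mathbb C)$, and fix a non-zero holomorphic quadratic differential $\psi$ on $S$. For $t\geqslant0$, let $(f_t,\sigma_t)$ be the projective structure on $S$ with Schwarzian derivative $t\psi$. The Bers slice is a bounded neighborhood of $0$, so there is a first time $t_0$ at which $t\psi$ reaches its boundary. For $t<t_0$, the representation $\sigma_t$ is quasi-Fuchsian and $f_t$ maps $\mathbb D$ onto one component of its domain of discontinuity. The limit $\sigma_{t_0}$ is non-elementary, hence reductive, but it is not quasi-Fuchsian [Ber]. Thus the structures converge on one component of $M$ while the limit fails to be Anosov.

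The same path illustrates Theorem 1 in higher rank. For $n\geqslant4$, compose $\sigma_t$ with $\mathrm{PSL}_2(\mathbb C)\cong\mathrm{SO}_0(3,1)\to\mathrm{PSL}_n(\mathbb R)$. Let $X$ be the manifold of full flags $(F_i)$ of $\mathbb R^n$, with the balanced thickening of [GuW],
$$\mathrm{Th}(x)=\{F: x_1\subset F_i\subset x_{n-1}\text{ for some }i\}.$$
Here $\theta$ consists of the first and last simple roots. We obtain a path of reductive representations which are $\theta$–Anosov for $t<t_0$ but not for $t=t_0$. By Theorem 1, the corresponding flag structures have no convergent subsequence as $t\to t_0$, however the quotients are equivariantly identified with $M$, even though their holonomies converge.
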